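\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\D{\mathbb D}\def\V{\mathcal V}\def\L{\mathcal L}
\def\M{\mathcal M}\def\cS{\mathcal S}\def\K{\mathcal K}
\def\Sol{\operatorname{Sol}}\def\Diff{\operatorname{Diff}}
\def\Rest{\operatorname{Rest}}

\title{A short proof of the classification of sporadic symmetry breaking
operators for the de Sitter and Lorentz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'erez-Vald\'es classified and constructed the symmetry breaking operators
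for $SO_0(4,1)\supset SO_0(3,1)$ from a vector bundle of rank $2N+1$ over $S^3$
to a line bundle of weight $m$ over $S^2$, for $|m|>N$. We give a short proof of
his classification and of his explicit formula. The condition on the
parameters and multiplicity one are read off from a single monomial of the
symbol. The generator is obtained from a scalar symbol by applying one
first-order operator $2N$ times and multiplying once by a power of a variable.
No hypergeometric identity is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Pi$ be a representation of a Lie group $G$, and $\pi$ a representation of
a subgroup $G'$. One way to study the restriction of $\Pi$ to $G'$ is through
the continuous $G'$-maps $\Pi\to\pi$, called \emph{symmetry breaking operators}
(SBOs). Their construction is the last stage of T.~Kobayashi's ABC program for
branching problems \cite{Kob15}.

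For the conformal groups of $S^n\supset S^{n-1}$, the differential SBOs were
determined for scalar densities in \cite{Juh09,KOSS15} and for differential
forms in \cite{KKP16}. The non-local ones were treated in \cite{KS15,KS18}. The
standard tool in the differential case is the \emph{F-method}
\cite{Kob13,KP16}, which turns equivariance into a system of differential
equations for the symbol.

We consider the pair $(G,G')=(SO_0(4,1),SO_0(3,1))$ and the space
\begin{equation}\label{DSBO}
\Diff_{G'}\bigl(C^\infty(S^3,\V_\lambda^{2N+1}),\,C^\infty(S^2,\L_{m,\nu})\bigr)
\end{equation}
of differential SBOs between the principal series representations recalled in
Section~\ref{sec-review}. Here $\lambda,\nu\in\C$, $m\in\Z$ and
$N\in\N=\{0,1,2,\dots\}$. There are two questions.

\begin{prob} Find the dimension of \eqref{DSBO} for each $(\lambda,\nu,N,m)$.
\end{prob}
\begin{prob} Write down a basis of \eqref{DSBO}. \end{prob}

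V.~P\'erez-Vald\'es answered both for $|m|\ge N=1$ in \cite{PV23}, for $|m|=N$ in
\cite{PV24}, and for $|m|>N$ in \cite{PV25}. The proof in \cite{PV25} is the only
one we know for the last case. It reduces the problem to $4N+2$ ordinary
differential equations and integrates them recursively from both ends. It then
matches the two results, in several ranges of the parameters, by means of
summation and transformation formulas for ${}_3F_2$.

Here we reprove the case $|m|>N$ without splitting the symbol into components.
The symbol is then one polynomial in five variables $p,q,t,\xi,\eta$, of given
weight, annihilated by two operators. We use two observations.
\begin{itemize}
\item The part of a solution of lowest degree in $(p,q)$ satisfies two indicial
equations, and for $m>N$ at most one monomial passes this test. This gives the
condition on $(\lambda,\nu)$ and the bound on the dimension.
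\item Both operators commute with $T=\xi\partial_t-\eta\partial_q$. As a result,
the generator for $m>N$ is simply
\[
T^{N+1-\nu}\,q^{N+m}\,T^{N+\nu-1}J,
\]
where $J$ is the symbol of a scalar Juhl operator. The formula of \cite{PV25}
comes from expanding this product by the Leibniz rule.
\end{itemize}

The ideas involved have precedents. The first observation is an elementary form
of the study of a restricted Verma module through its character and the
infinitesimal characters of its constituents \cite{Kob12,KOSS15}. Multiplication
by a power of $q$ is the usual embedding of $\mathfrak{sl}_2$ Verma modules, that
is, Bol's lemma \cite{Bol49}. Producing vector-valued objects from scalar ones is
the principle behind the translation of SBOs \cite{KS18,FO19,Kob26} and the
weight-shifting operators of conformal field theory \cite{KKS18,LMT19}. Our $T$
was suggested by Ibukiyama's pluriharmonic polynomials \cite{Ibu99}; see
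Remark~\ref{rem-harmonic}. The symmetry $m\leftrightarrow-m$ is that of
\cite{PV24}, and the localness argument is that of \cite{KS18,PV25}. We prove all
of these as far as we need them. The one result on SBOs that we quote is the
general duality theorem of Kobayashi and Pevzner (Theorem~\ref{duality}).

\subsection{Organization of the paper}

Section~\ref{sec-review} fixes the notation. In Section~\ref{sec-F} we derive the
equations for the symbol, describe their solutions for $m>N$
(Theorem~\ref{thm-sol}), and deduce the classification and the explicit formula.
Theorem~\ref{thm-sol} is proved in Section~\ref{sec-solve}.
Sections~\ref{sec-neg}, \ref{sec-local} and~\ref{sec-sporadic} deal with
$m<-N$, localness and sporadicity.

\subsection{Main results}

The three theorems below are Theorems 1.3, 1.5 and 1.6 of \cite{PV25}. The first
answers Problem~A.

\begin{thm}\label{thm-class}
For $|m|>N$, the space \eqref{DSBO} has dimension one if
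\begin{equation}\label{cond}
\lambda,\nu\in\Z,\qquad \lambda\le 1-|m|,\qquad 1-N\le\nu\le N+1,
\end{equation}
and it is zero otherwise.
\end{thm}

For Problem~B we use the coordinates $(x_1,x_2,x_3)$ and the basis
$u_0^\vee,\dots,u_{2N}^\vee$ of Section~\ref{sec-review}, and put $z=x_1+ix_2$.
We write $[x]$ for the integer part and $x^{\underline r}=x(x-1)\cdots(x-r+1)$.
For integers $a,b$, the quotient $\Gamma(a)/\Gamma(b)$ means
$\lim_{\varepsilon\to0}\Gamma(a+\varepsilon)/\Gamma(b+\varepsilon)$. For integers
$\lambda',\nu'$ and $\ell=\nu'-\lambda'$, the renormalized Juhl operator is
\begin{equation}\label{Juhl}
\widetilde\C_{\lambda',\nu'}=\Rest_{x_3=0}\circ\sum_{0\le k\le \ell/2}
\frac{\Gamma(\nu'-1-k)}{\Gamma\bigl(\bigl[\frac{\lambda'+\nu'-1}{2}\bigr]\bigr)}\,
\frac{(4\partial_z\partial_{\bar z})^k\,(2\partial_{x_3})^{\ell-2k}}{k!\,(\ell-2k)!},
\end{equation}
which is zero if $\ell<0$. Under \eqref{cond}, the constants of \cite{PV25} can
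be written as
\begin{align*}
A(d,r)&=(-1)^{\nu-1}\,\frac{c_{2-\nu}(d,r)}{N!}\,
\frac{\Gamma\bigl(\bigl[\frac{\lambda-\nu-|m|+N-d+1}{2}\bigr]\bigr)}
     {\Gamma\bigl(\bigl[\frac{\lambda+\nu-|m|-1}{2}\bigr]\bigr)},\\
B(d,r)&=(-1)^{d-N}\,\frac{c_{\nu}(2N-d,r)}{N!}\,
\frac{\Gamma\bigl(\bigl[\frac{\lambda+\nu-|m|-N+d-1}{2}\bigr]\bigr)}
     {\Gamma\bigl(\bigl[\frac{\lambda+\nu-|m|-1}{2}\bigr]\bigr)},
\end{align*}
where
\[
c_\nu(d,r)=\binom dr(2N-r)!\,(N+|m|)^{\underline r}\,(N+1-\nu)^{\underline r}.
\]
In all sums, terms with a vanishing coefficient are omitted, so no negative
exponents occur.

\begin{thm}\label{thm-const}
Assume \eqref{cond}. If $m>N$, then \eqref{DSBO} is spanned by the following
operator of order $\nu-\lambda$:
\begin{multline}\label{operator}
\D^{N,m}_{\lambda,\nu}=
\sum_{d=0}^{N-1}\sum_{r=0}^{d}2^{d+2\nu-2r-2}A(d,r)\,
\widetilde\C_{\lambda+N-r,\,2-\nu-d-m+r}\,
\partial_z^{N+\nu-r-1}\partial_{\bar z}^{m+d+\nu-r-1}\otimes u_d^\vee\\
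+\sum_{d=N}^{2N}\sum_{r=0}^{2N-d}2^{2N-d-2r}B(d,r)\,
\widetilde\C_{\lambda+N-r,\,\nu+d-m-2N+r}\,
\partial_z^{2N-d-r}\partial_{\bar z}^{N+m-r}\otimes u_d^\vee .
\end{multline}
If $m<-N$, it is spanned by the operator obtained from
$\D^{N,-m}_{\lambda,\nu}$ by exchanging $\partial_z$ with $\partial_{\bar z}$ and
replacing each $u_d^\vee$ by $(-1)^du_{2N-d}^\vee$.
\end{thm}

\begin{thm}[Localness]\label{thm-local}
For $|m|>N$, every SBO
$C^\infty(S^3,\V_\lambda^{2N+1})\to C^\infty(S^2,\L_{m,\nu})$ belongs to
\eqref{DSBO}.
\end{thm}

\section{Review of the Principal Series Representations}\label{sec-review}

Let $e_0,\dots,e_4$ be the standard basis of $\R^5$, equipped with the form
$x_0^2+x_1^2+x_2^2+x_3^2-x_4^2$. Let $G=SO_0(4,1)$, and let $G'$ be the
stabilizer of $e_3$. With $e_\pm=e_0\pm e_4$ and $1\le j,k\le3$, put
\[
H_0=e_0{}^te_4+e_4{}^te_0,\qquad
N_j^\pm=e_j{}^te_\mp-e_\pm{}^te_j,\qquad
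X_{jk}=e_k{}^te_j-e_j{}^te_k .
\]
These span the complexified Lie algebra $\mathfrak g$ of $G$. The $N_j^-$ commute
with each other, as do the $N_j^+$, and
\begin{equation}\label{brackets}
\begin{gathered}
{}[H_0,N_j^\pm]=\pm N_j^\pm,\qquad
[X_{jk},N_l^\pm]=\delta_{jl}N_k^\pm-\delta_{kl}N_j^\pm,\\
[N_j^+,N_k^-]=2X_{jk}-2\delta_{jk}H_0 .
\end{gathered}
\end{equation}
Let $P=MAN_+$ be the minimal parabolic subgroup whose factors $M\simeq SO(3)$,
$A$ and $N_+$ are generated by the $X_{jk}$, by $H_0$ and by the $N_j^+$. Then
$P'=P\cap G'$ is connected and is generated by $X_{12},H_0,N_1^+,N_2^+$. We have
$G/P\simeq S^3$ and $G'/P'\simeq S^2$.

Let $(\sigma,V)$ be the irreducible representation of $M$ of dimension $2N+1$. We
realize its dual $V^\vee$ on the homogeneous polynomials of degree $2N$ in
$\xi,\eta$. Write $\vartheta_x=x\partial_x$ for any variable $x$. The action
$S_{jk}$ of $X_{jk}$ on $V^\vee$ is given by
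\begin{equation}\label{spin}
iS_{12}=\tfrac12(\vartheta_\eta-\vartheta_\xi),\qquad
S_{13}+iS_{23}=\eta\partial_\xi,\qquad
S_{13}-iS_{23}=-\xi\partial_\eta .
\end{equation}
We use the basis
\[
u_d^\vee=\frac{\xi^d\eta^{2N-d}}{d!\,(2N-d)!}\qquad(0\le d\le 2N).
\]
The dual basis of $V$ satisfies $\sigma(\exp sX_{12})u_d=e^{i(N-d)s}u_d$.

Extend $\sigma$ to a representation $\sigma_\lambda$ of $P$ in which $\exp sH_0$
acts by $e^{\lambda s}$ and $N_+$ acts trivially. Then
$C^\infty(S^3,\V_\lambda^{2N+1})$ is the space of smooth $f:G\to V$ with
$f(gh)=\sigma_\lambda(h)^{-1}f(g)$ for $h\in P$, and $G$ acts by left
translation. The space $C^\infty(S^2,\L_{m,\nu})$ is defined in the same way from
the character $\tau_{m,\nu}$ of $P'$ with $X_{12}\mapsto im$ and
$H_0\mapsto\nu$. Sections are regarded as functions on $\R^3$, or on
$\R^2=\{x_3=0\}$, through $x\mapsto\exp\sum_j x_jN_j^-$.

\section{Applying the F-method}\label{sec-F}

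Let $\mathfrak p$ be the complexified Lie algebra of $P$, and consider the
generalized Verma module induced from the dual of $\sigma_\lambda$:
\[
\M=U(\mathfrak g)\otimes_{U(\mathfrak p)}V^\vee
=\C[\zeta_1,\zeta_2,\zeta_3]\otimes V^\vee,\qquad \zeta_j=N_j^- .
\]
An element $\psi=\sum_d\psi^{(d)}(\zeta)\,u_d^\vee$ is called the \emph{symbol}
of the operator
$\Rest_{x_3=0}\circ\sum_d\psi^{(d)}(\partial_x)\otimes u_d^\vee$. Since $P'$ is
connected, the duality theorem takes the following form.

\begin{thm}[{\cite[Thm.~2.9]{KP16}}]\label{duality}
Taking symbols identifies \eqref{DSBO} with
\[
\Sol(m,\nu)=\{\psi\in\M:\ N_1^+\psi=N_2^+\psi=0,\ \ H_0\psi=-\nu\psi,\ \
X_{12}\psi=-im\psi\}.
\]
\end{thm}

\subsection{The equations}

We pass to the variables
\[
p=\tfrac12(\zeta_1-i\zeta_2),\qquad q=\tfrac12(\zeta_1+i\zeta_2),\qquad
t=\zeta_3,
\]
which are the symbols of $\partial_z,\partial_{\bar z},\partial_{x_3}$. Thus $\M$
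is the part of $R=\C[p,q,t,\xi,\eta]$ of degree $2N$ in $(\xi,\eta)$. Put
$\kappa=\lambda-N$, and define operators on the whole of $R$ by
\begin{align*}
E&=(\kappa+\vartheta_p+\vartheta_t+\vartheta_\xi)\partial_p
   -q\partial_t^2+\eta\partial_\xi\partial_t,&
H&=\kappa+2\vartheta_p+\vartheta_t+\vartheta_\xi,\\
\bar E&=(\kappa+\vartheta_q+\vartheta_t+\vartheta_\eta)\partial_q
   -p\partial_t^2-\xi\partial_\eta\partial_t,&
\bar H&=\kappa+2\vartheta_q+\vartheta_t+\vartheta_\eta .
\end{align*}
For $\alpha,\beta\in\C$, let
\[
\cS(\alpha,\beta)=\{\psi\in R:\ E\psi=\bar E\psi=0,\ \ H\psi=\alpha\psi,\ \
\bar H\psi=\beta\psi\}.
\]

\begin{lemma}\label{lem-system}
$\Sol(m,\nu)=\cS(\nu-m,\nu+m)\cap\M$.
\end{lemma}

\begin{proof}
Write $\partial_j=\partial/\partial\zeta_j$,
$\vartheta=\sum_j\zeta_j\partial_j$ and $\Delta=\sum_j\partial_j^2$. By
\eqref{brackets}, on $\M$ we have $H_0=-(\lambda+\vartheta)$ and
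$X_{jk}=\zeta_k\partial_j-\zeta_j\partial_k+S_{jk}$. It follows that
\[
N_j^+=2(\lambda+\vartheta)\partial_j-\zeta_j\Delta+2\sum_kS_{jk}\partial_k ,
\]
because both sides annihilate $1\otimes V^\vee$ and have commutator
$2X_{jk}-2\delta_{jk}H_0$ with $\zeta_k$. Now
$\partial_1+i\partial_2=\partial_p$, $\partial_1-i\partial_2=\partial_q$ and
$\Delta=\partial_p\partial_q+\partial_t^2$. Hence
\begin{align*}
\tfrac12(N_1^++iN_2^+)&=(\lambda+\vartheta_p+\vartheta_t-iS_{12})\partial_p
 -q\partial_t^2+(S_{13}+iS_{23})\partial_t,\\
\tfrac12(N_1^+-iN_2^+)&=(\lambda+\vartheta_q+\vartheta_t+iS_{12})\partial_q
 -p\partial_t^2+(S_{13}-iS_{23})\partial_t,
\end{align*}
and $iX_{12}=\vartheta_q-\vartheta_p+iS_{12}$. On $\M$ we have
$iS_{12}=N-\vartheta_\xi=\vartheta_\eta-N$. By \eqref{spin}, the two displayed
operators are therefore $E$ and $\bar E$, while $-H_0-iX_{12}=H$ and
$-H_0+iX_{12}=\bar H$.
\end{proof}

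\subsection{Description of $\Sol(m,\nu)$ for $m>N$}

For $b\in\N$ and $n\in\Z$, put
\[
T=\xi\partial_t-\eta\partial_q,\qquad
J^b_n=\sum_{0\le k\le n/2}\frac{(-pq)^k\,t^{n-2k}}{k!\,(b+k)!\,(n-2k)!}.
\]
In particular, $J^b_n=0$ for $n<0$.

\begin{thm}\label{thm-sol}
Let $m>N$. If \eqref{cond} fails, then $\Sol(m,\nu)=0$. If \eqref{cond} holds,
then $\Sol(m,\nu)$ is spanned by the non-zero polynomial
\begin{equation}\label{psi}
\psi_\nu=T^{N+1-\nu}\,q^{N+m}\,T^{N+\nu-1}\,J^{\,m+1-\nu}_{\nu-\lambda-m+N}.
\end{equation}
For $0\le d\le 2N$ and $d'=2N-d$, the coefficient of $u_d^\vee$ in $\psi_\nu$ is
equal to each of
\begin{gather}
\sum_{r=0}^{d'}(-1)^rc_\nu(d',r)\,p^{d'-r}q^{N+m-r}\,
J^{\,m+1-\nu+d'-r}_{\nu-\lambda-m-N-d'+2r},\label{first}\\
(-1)^{N+1-\nu+d}\sum_{r=0}^{d}(-1)^rc_{2-\nu}(d,r)\,
p^{N+\nu-1-r}q^{m+\nu-1+d-r}\,
J^{\,m+\nu-1+d-r}_{2-\nu-\lambda-m-N-d+2r}.\label{second}
\end{gather}
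\end{thm}

We prove this in Section~\ref{sec-solve}, after drawing the consequences.

\subsection{Proof of Theorems \ref{thm-class} and \ref{thm-const} for $m>N$}

Theorem~\ref{thm-class} follows from Theorems~\ref{duality} and~\ref{thm-sol}.
For Theorem~\ref{thm-const}, we only have to compare normalizations.

Let $\rho(-j)=(-1)^j/j!$ be the residue of $\Gamma$ at $-j$, for $j\in\N$. Then
$\Gamma(a)/\Gamma(b)=\rho(a)/\rho(b)$ for integers $a,b\le0$. By \eqref{cond} and
$m>N$, all arguments of $\Gamma$ in $A(d,r)$ and $B(d,r)$ are negative, and each
$\widetilde\C_{\lambda',\nu'}$ in \eqref{operator} has $\nu'\le0$. By
\eqref{Juhl}, the symbol of such a Juhl operator is
\begin{equation}\label{Juhlsymbol}
\frac{(-1)^{1-\nu'}\,2^{\nu'-\lambda'}}
{\rho\bigl(\bigl[\frac{\lambda'+\nu'-1}{2}\bigr]\bigr)}\;
J^{1-\nu'}_{\nu'-\lambda'} .
\end{equation}

Insert \eqref{Juhlsymbol} in \eqref{operator}. In every term, the denominator of
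\eqref{Juhlsymbol} cancels the gamma factor in the numerator of $A(d,r)$ or
$B(d,r)$, and the powers of $2$ combine to $2^{\nu-\lambda-m-N}$. The signs
combine to $(-1)^{m+d+r}$ in the first sum and to $(-1)^{N+m+1-\nu+r}$ in the
second. So the coefficient of $u_d^\vee$ is $K$ times \eqref{second} for $d<N$,
and $K$ times \eqref{first} for $d\ge N$, where
\[
K=\frac{(-1)^{N+m+1-\nu}\,2^{\nu-\lambda-m-N}}
{N!\;\rho\bigl(\bigl[\frac{\lambda+\nu-m-1}{2}\bigr]\bigr)}\neq0 .
\]
Thus $\D^{N,m}_{\lambda,\nu}$ has symbol $K\psi_\nu$, which is non-zero and
homogeneous of degree $\nu-\lambda$ in $(p,q,t)$. \qed

\section{Proof of Theorem \ref{thm-sol}: Solving the System}\label{sec-solve}

Throughout this section $m>N$. Phase~1 shows that \eqref{cond} is necessary and
that the dimension is at most one. Phase~2 constructs a non-zero solution and
gives \eqref{first}. These two phases already prove the classification. Phase~3
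is needed only for the second expression \eqref{second}.

\subsection{Phase 1: The lowest monomial}

\begin{prop}\label{prop-lowest}
If $0\ne\psi\in\Sol(m,\nu)$, then \eqref{cond} holds and the monomial
\[
\mu_\nu=q^{m+\nu-1}\,t^{1-m-\lambda}\,\xi^{N+\nu-1}\eta^{N+1-\nu}
\]
occurs in $\psi$. In particular, $\dim\Sol(m,\nu)\le1$.
\end{prop}

\begin{proof}
The operators $H$ and $\bar H$ are diagonal on monomials. So every monomial
$p^jq^kt^\ell\xi^d\eta^{2N-d}$ of $\psi$ has weights $(\nu-m,\nu+m)$, which means
\begin{equation}\label{weights}
j+k+\ell=\nu-\lambda,\qquad k-j=m-N+d .
\end{equation}
Since $0\le d\le 2N<N+m$, we get $0<k-j<2m$.

Grade $R$ by the degree in $(p,q)$. The first terms of $E$ and $\bar E$, namely
\[
(H-\vartheta_p)\partial_p\qquad\text{and}\qquad(\bar H-\vartheta_q)\partial_q,
\]
lower this degree by one, and the other terms do not lower it. Hence these two
operators annihilate the lowest homogeneous part of $\psi$. The first divides the
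monomial above by $p$ and multiplies it by $j(\nu-m-1-j)$. The second divides it
by $q$ and multiplies it by $k(\nu+m-1-k)$. Distinct monomials cannot cancel, so
each monomial of the lowest part satisfies
\[
j(\nu-m-1-j)=0,\qquad k(\nu+m-1-k)=0 .
\]
As $k>0$, we have $k=\nu+m-1$. If $j\ne0$, then $j=\nu-m-1$ and $k-j=2m$, which
is excluded. So $j=0$, and \eqref{weights} gives $d=N+\nu-1$ and
$\ell=1-m-\lambda$. The monomial is therefore $\mu_\nu$, and the conditions
$d\in\{0,\dots,2N\}$ and $\ell\in\N$ are exactly \eqref{cond}. Finally, we have
shown that the coefficient of $\mu_\nu$ is an injective linear form on
$\Sol(m,\nu)$.
\end{proof}

\subsection{Phase 2: Constructing a solution}

\begin{lemma}\label{lem-moves}
Let $\alpha,\beta\in\C$, $b,n,j\in\N$ and $\phi\in R$.
\begin{enumerate}
\item[\rm(1)] If $\kappa+n=1-b$, then $J^b_n\in\cS(1-b,1-b)$.
\item[\rm(2)] $T$ maps $\cS(\alpha,\beta)$ into $\cS(\alpha,\beta-1)$.
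\item[\rm(3)] $\phi\in\cS(\alpha,1-j)$ if and only if $q^j\phi\in\cS(\alpha,1+j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first record two formulas, both immediate from the definition:
\begin{equation}\label{derivatives}
\partial_tJ^b_n=J^b_{n-1},\qquad -\partial_qJ^b_n=p\,J^{b+1}_{n-2}.
\end{equation}

(1) Both weights of $J^b_n$ equal $\kappa+n$. The first term of $E$ divides
$(pq)^kt^{n-2k}$ by $p$ and multiplies it by $k(\kappa+n-k-1)=-k(b+k)$. It
therefore sends $J^b_n$ to $qJ^b_{n-2}=q\partial_t^2J^b_n$. The last term of $E$
annihilates $J^b_n$, so $EJ^b_n=0$. Exchanging $p$ and $q$ gives
$\bar EJ^b_n=0$.

(2) Clearly $[H,T]=0$ and $[\bar H,T]=-T$. The commutators of $T$ with the three
terms of $E$, and with the three terms of $\bar E$, give
\[
[E,T]=0-\eta\partial_t^2+\eta\partial_t^2=0,\qquad
[\bar E,T]=-\xi\partial_t\partial_q+0+\xi\partial_t\partial_q=0 .
\]

(3) Multiplication by $q$ is injective and commutes with $E$ and $H$. Moreover
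$[\bar H,q]=2q$ and $[\bar E,q]=\bar H$. By induction,
\[
\bar Eq^j=q^j\bar E+jq^{j-1}(\bar H+j-1),
\]
and the last term vanishes on vectors of $\bar H$-weight $1-j$.
\end{proof}

From now on assume \eqref{cond}. Then $N+1-\nu$, $N+\nu-1$, $b=m+1-\nu$ and
$n=\nu-\lambda-m+N$ all lie in $\N$, and $\kappa+n=1-b=\nu-m$. By
Lemma~\ref{lem-moves}, we have $J^b_n\in\cS(\nu-m,\nu-m)$ and
\begin{multline*}
\cS(\nu-m,\,\nu-m)\xrightarrow{\ T^{N+\nu-1}\ }\cS(\nu-m,\,1-N-m)\\
\xrightarrow{\ q^{N+m}\ }\cS(\nu-m,\,1+N+m)
\xrightarrow{\ T^{N+1-\nu}\ }\cS(\nu-m,\,\nu+m).
\end{multline*}
Each $T$ raises the degree in $(\xi,\eta)$ by one, so $\psi_\nu\in\M$. By
Lemma~\ref{lem-system}, $\psi_\nu\in\Sol(m,\nu)$.

It remains to expand $\psi_\nu$. The operator $T$ is a derivation with $Tq=-\eta$
and $T\eta=0$, so the Leibniz rule gives
\begin{equation}\label{Leibniz}
\psi_\nu=\sum_{r=0}^{N+1-\nu}\binom{N+1-\nu}{r}(N+m)^{\underline r}\,
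(-\eta)^r q^{N+m-r}\;T^{2N-r}J^b_n .
\end{equation}
By the binomial theorem and \eqref{derivatives},
\[
T^{2N-r}J^b_n=\sum_{s=0}^{2N-r}\binom{2N-r}{s}\,\xi^{2N-r-s}(p\eta)^s\,
J^{b+s}_{n-2N+r-s}.
\]
Collecting the terms with $r+s=d'$ yields \eqref{first}. The monomial $\mu_\nu$
arises only from $s=0$, $r=N+1-\nu$ and the term $k=0$ of $J^b_{1-m-\lambda}$.
Its coefficient in $\psi_\nu$ is thus $(-1)^{N+1-\nu}C_\nu$, where
\begin{equation}\label{constant}
C_\nu=\frac{(N+m)!}{(m+\nu-1)!\,(m+1-\nu)!\,(1-m-\lambda)!}\neq0 .
\end{equation}
Hence $\psi_\nu\ne0$, and it spans $\Sol(m,\nu)$ by
Proposition~\ref{prop-lowest}.

\subsection{Phase 3: The symmetry $\nu\leftrightarrow2-\nu$}

Let $\Phi$ be the ring automorphism of $R$ given by
\[
p\mapsto q,\qquad q\mapsto p,\qquad t\mapsto t,\qquad \xi\mapsto\eta,\qquad
\eta\mapsto-\xi .
\]
Conjugation by $\Phi$ exchanges $E$ with $\bar E$ and $H$ with $\bar H$. Thus
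\begin{equation}\label{mirror}
\Phi\,\cS(\alpha,\beta)=\cS(\beta,\alpha),\qquad
\Phi u_d^\vee=(-1)^du_{2N-d}^\vee,\qquad \Phi J^b_n=J^b_n .
\end{equation}

By \eqref{Leibniz}, we can write $\psi_\nu=q^{m+\nu-1}\phi_\nu$ with
$\phi_\nu\in\M$. Lemma~\ref{lem-moves}(3) shows that
\begin{equation}\label{phi}
\phi_\nu\in\cS(\nu-m,\,2-\nu-m).
\end{equation}
Condition \eqref{cond} is invariant under $\nu\mapsto2-\nu$, so $\phi_{2-\nu}$ is
also defined. By \eqref{mirror}, $\Phi\phi_{2-\nu}$ lies in the same space
\eqref{phi}. Using Lemma~\ref{lem-moves}(3) again, we get
$q^{m+\nu-1}\Phi\phi_{2-\nu}\in\Sol(m,\nu)=\C\psi_\nu$.

To find the constant, note that $\phi_{2-\nu}$ contains the term
$C_{2-\nu}\,t^{1-m-\lambda}\xi^{N+1-\nu}(-\eta)^{N+\nu-1}$. So $\mu_\nu$ has
coefficient $C_{2-\nu}$ in $q^{m+\nu-1}\Phi\phi_{2-\nu}$. Since
$C_{2-\nu}=C_\nu$ by \eqref{constant}, we conclude that
\[
\psi_\nu=(-1)^{N+1-\nu}\,q^{m+\nu-1}\,
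\Phi\bigl(q^{\nu-1-m}\psi_{2-\nu}\bigr).
\]
Substituting \eqref{first} for $\psi_{2-\nu}$ and using \eqref{mirror} gives
\eqref{second}. This completes the proof of Theorem~\ref{thm-sol}. \qed

\begin{rem}\label{rem-harmonic}
The operator $T$ can be guessed from the model of \cite{Ibu99}. Suppose for a
moment that $2\kappa$ is a positive integer. For $x,y\in\C^{2\kappa}$ and a fixed
null vector $\omega$, substitute
\[
p=-\tfrac12x\cdot x,\quad q=\tfrac12y\cdot y,\quad t=x\cdot y,\quad
\xi=\omega\cdot x,\quad\eta=-\omega\cdot y .
\]
Then $-2E$ and $2\bar E$ become the Laplacians in $x$ and in $y$, and $T$ becomes
the directional derivative $\omega\cdot\partial_y$, which commutes with both. The
proof does not depend on this remark.
\end{rem}

\section{The case $m<-N$}\label{sec-neg}

The map $\Phi$ preserves $\M$. By \eqref{mirror} and Lemma~\ref{lem-system}, it
maps $\Sol(-m,\nu)$ isomorphically onto $\Sol(m,\nu)$. On operators, it exchanges
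$\partial_z$ with $\partial_{\bar z}$ and sends $u_d^\vee$ to
$(-1)^du_{2N-d}^\vee$. Hence Theorems~\ref{thm-class} and~\ref{thm-const} for
$m<-N$ follow from the case $m>N$. \qed

\section{Localness Theorem}\label{sec-local}

For completeness, we give the argument of \cite[Thm.~3.6]{KS18} and \cite{PV25}
in direct form.

\begin{proof}[Proof of Theorem \ref{thm-local}]
Let $\mathbb T$ be an SBO, and let $\K(f)$ be the value of $\mathbb Tf$ at the
identity of $G'$. Then $\K$ is a distribution on $S^3$, and
$\K(f(h^{-1}\cdot))=\tau_{m,\nu}(h)\K(f)$ for $h\in P'$.

The element $w=\operatorname{diag}(-1,1,1,-1,1)$ of $G\setminus P$ commutes with
$k_s=\exp sX_{12}$. By the Bruhat decomposition, the map
$y\mapsto\exp(\sum_jy_jN_j^+)wP$ identifies $\R^3$ with the complement of the
base point in $G/P$. For $\varphi\in C_c^\infty(\R^3,V)$, let $f_\varphi$ be the
section that vanishes near the base point and satisfies
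$f_\varphi(\exp(\sum_jy_jN_j^+)w)=\varphi(y)$.

The subgroup generated by $N_1^+,N_2^+$ acts on $\varphi$ by translations in
$(y_1,y_2)$, and $k_s$ acts by $\varphi\mapsto\sigma(k_s)\varphi(k_s^{-1}\cdot)$.
By translation invariance, $\K(f_\varphi)$ depends only on the function
$\int\varphi\,dy_1dy_2$ of $y_3$. This function does not change when the argument
of $\varphi$ is rotated by $k_s$. So if $\varphi$ takes values in $\C u_d$, then
\[
e^{ims}\K(f_\varphi)=e^{i(N-d)s}\K(f_\varphi)\qquad\text{for all }s\in\R .
\]
Since $|N-d|\le N<|m|$, this forces $\K(f_\varphi)=0$. Thus $\K$ is supported at
the base point, and so depends only on a finite jet there. As
$(\mathbb Tf)(g)=\K(f(g\,\cdot))$ for $g\in G'$, the operator $\mathbb T$ is
differential.
\end{proof}

\section{Sporadicity of SBOs for $|m|>N$}\label{sec-sporadic}

Fix $N$ and $m$ with $|m|>N$. By Theorems~\ref{thm-class} and~\ref{thm-local},
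the pairs $(\lambda,\nu)$ admitting a non-zero SBO lie in $\Z^2$. Each of them is
therefore isolated, which is the sporadicity property of \cite[Sec.~7]{PV25}.

The proof also shows where these operators come from. Let $m>N$. By \eqref{phi}
and Lemma~\ref{lem-system}, $\phi_\nu\in\Sol(1-\nu,1-m)$. Hence
\[
\D^{N,m}_{\lambda,\nu}=\partial_{\bar z}^{\,m+\nu-1}\circ\D',
\]
where $\D'$ is a differential SBO with values in $C^\infty(S^2,\L_{m',\nu'})$ and
$(m',\nu')=(1-\nu,1-m)$. In these terms, \eqref{cond} says that $m'$ is one of
the weights $-N,\dots,N$ of $V$ and that $\nu'-\lambda\in\N$.

\end{document}
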